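\documentclass[a4paper]{article}

\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ACz}{\mathrm{para\text-AC}^0}
\newcommand{\ACup}{\mathrm{para\text-AC}^{0\uparrow}}
\newcommand{\FO}{\mathrm{FO}[+,\times]}
\newcommand{\qr}{\operatorname{qr}}
\newcommand{\bound}{\operatorname{bound}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\op}[1]{\operatorname{\text{\normalfont\textsc{#1}}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}

\title{On the Descriptive Complexity of Color Coding\\ in Universal Scopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
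Color coding can remove quantifiers from first-order formulas with built-in
arithmetic. Bannach and Tantau identified a class of \emph{weak} quantifiers for
which this works. They asked whether the class can be enlarged to include the
hitting-set-like formulas of Chen, Flum, and Huang, whose variables are used
inside universal scopes. We answer this question with an elimination theorem in
which the same variable may serve both a packing and a covering condition, and in
which weak quantifiers may alternate and depend on one another. On the original
class, the theorem lowers the resulting quantifier rank from $3s+O(r)$ to
$2s+r+O(1)$, where $s$ is the strong quantifier rank and $r$ is the arity. We show
unconditionally that our four main syntactic restrictions are needed and that our
bound on the number of variables has the optimal leading coefficient. As an
application, one can decide in $\ACz$ whether some copy of one pattern graph meets
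all copies of another, when both patterns are parameters and have bounded tree
depth.
\end{abstract}

\section{Introduction}

A first-order sentence of quantifier rank~$q$ can be evaluated by circuits of
depth $O(q)$ and size $O(n^q)$. When a parameterized problem is described by one
sentence per parameter value, it therefore pays to know which quantifiers of these
sentences are really needed. Let $\op{cover}(x_1,\dots,x_k)$ abbreviate
$\forall y\forall z\bigl(\neg Eyz\lor\bigvee_i(y=x_i\lor z=x_i)\bigr)$ and
consider four families of sentences about graphs:
\begin{align*}
\alpha_k&=\textstyle\exists x_1\cdots\exists x_{2k}\bigl(\bigwedge_{i\ne j}x_i\ne x_j
   \land\bigwedge_{i=1}^kEx_{2i-1}x_{2i}\bigr),\\
\beta_k&=\exists x_1\cdots\exists x_k\,\op{cover}(x_1,\dots,x_k),\\
\gamma_k&=\textstyle\exists x_1\cdots\exists x_{2k}\bigl(\bigwedge_{i\ne j}x_i\ne x_j
   \land\bigwedge_{i=1}^kEx_{2i-1}x_{2i}\land\op{cover}(x_1,\dots,x_{2k})\bigr),\\
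\delta_k&=\textstyle\exists x_1\cdots\exists x_k\forall y\exists z
   \bigl((Eyz\lor y=z)\land\bigvee_i z=x_i\bigr).
\end{align*}
They ask for a matching, a vertex cover, a maximal matching, and a dominating set.
With built-in arithmetic, the first three families can be rewritten so that their
quantifier rank no longer depends on~$k$. The fourth describes a
$\mathrm W[2]$-complete problem. We would like to read such differences off the
syntax.

Two results of this kind are known. Bannach and Tantau~\cite{BT19} call a
quantifier $\exists x$ \emph{weak} if no universal quantifier in its scope depends
on~$x$ and if, inequalities aside, $x$ is never used on both sides of a
conjunction. Their main theorem removes all weak quantifiers. If the remaining
\emph{strong} quantifiers have rank~$s$ and bind $v$ variables, and if the
signature has arity~$r$, the new formula has rank $3s+O(r)$ and $v+O(r)$ bound
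variables. This handles $\alpha_k$, but in $\beta_k$ and $\gamma_k$ every
quantifier is strong. Chen, Flum, and Huang~\cite{CFH17} handle $\beta_k$ and, more
generally, every fixed first-order property of a size-$k$ solution in which the
solution is mentioned only positively and outside existential scopes. Their
result applies to neither $\alpha_k$ nor~$\gamma_k$. The conclusion of~\cite{BT19}
asks for a wider notion of weakness, based on the criterion of~\cite{CFH17}, for
which the elimination theorem still holds. We give such a notion and improve the
bounds at the same time.

\paragraph*{Our Contributions I: A Stronger Elimination Theorem.}

We define \emph{admissible} formulas, in which the quantifiers to be eliminated are
marked by dots. Compared with~\cite{BT19}, dotted variables gain three freedoms.
First, they may occur in any number of unary literals. Second, dotted existential
and universal quantifiers may alternate arbitrarily often and depend on one
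another through inequalities. Third, a block of dotted variables may be used in a
\emph{covering condition} such as $\op{cover}$, in addition to its use in a packing
condition. Covering conditions may contain further blocks, and we call their
nesting depth~$d$ the \emph{cover depth}.

Theorem~\ref{thm-main} turns every admissible formula into an equivalent one with
\[
\text{quantifier rank at most }(d+1)\bigl(2s+r+O(1)\bigr)
\quad\text{and at most }2v+r+O(1)\text{ bound variables,}
\]
where $s$ and $v$ count only undotted quantifiers. For $d=0$, already $v+r+O(1)$
variables suffice. Every formula marked as in~\cite{BT19} is admissible with $d=0$
and with the same $s$ and~$v$, so for these formulas the rank drops to
$2s+r+O(1)$. The sentences $\beta_k$ and $\gamma_k$ are admissible with $s=2$ and
$d=1$.

The difficulty in $\gamma_k$ is that color coding replaces an element by its color
class. A packing condition is content with any member of the class, while a
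covering condition needs one particular member. We show that under a suitable
coloring this member is definable: it is the only element whose removal from its
class destroys the covering condition. A second, universally quantified coloring
then checks that the elements defined in this way form a solution.

\paragraph*{Our Contributions II: Limits of Elimination.}

Theorem~\ref{thm-limits} shows that the coefficient $2$ in front of~$v$ is optimal,
that neither $d$ nor $r$ can be left out of the bound on the rank, and that
elimination becomes impossible if any of four restrictions in the definition is
dropped. These statements follow from known circuit lower bounds and need no
complexity-theoretic assumption. We do not know whether the coefficient $2$ in
front of~$s$ is optimal.

\paragraph*{Our Contributions III: New Syntactic Proofs.}

We obtain membership in $\ACz$ for the problem of finding a copy of a graph~$H$
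that meets all copies of a graph~$F$, and for a packing game with an unbounded
number of rounds. In both cases the pattern graphs are parameters and have bounded
tree depth. The theorem of Chen, Flum, and Huang follows in a form that allows the
defining formula to vary with the parameter. The known result that the hitting set
problem lies in $\ACz$ when the size of the hyperedges is a
parameter~\cite{BT18,BT19} follows by writing the problem down, without
pseudo-sunflowers.

\paragraph*{Related Work.}

Color coding is due to Alon, Yuster, and Zwick~\cite{AYZ95}. Papadimitriou and
Yannakakis~\cite{PY99} and Flum and Grohe~\cite{FG01} used it to remove
inequalities from existential formulas, and the fragment studied in~\cite{CFH17}
goes back to~\cite{FG01}. The closest work is~\cite{BT19}, whose bounds have, to our
knowledge, not been improved since. From it we take the dot notation, the formulas
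for embeddings, and the method of arguing through monotonicity and small
witnesses.

Bonnet, Gaspers, Lambilliotte, R\"ummele, and Saffidine~\cite{BGLRS17} showed that
universal quantifiers whose variables occur only in inequalities can be traded for
additional existential ones. Our construction of small witnesses in
Lemma~\ref{lem-pack} adapts their argument. That each element of a minimal hitting
set has a private hyperedge is folklore, and Chitnis et al.~\cite{CCE16} obtain
hitting set kernels by sampling one hyperedge per color pattern;
Lemma~\ref{lem-cover} is related to both ideas. Bannach, Chudigiewitsch, and
Tantau~\cite{BCT24} classify vertex deletion problems by the quantifier pattern of
a fixed formula. Their results and ours are incomparable.

\paragraph*{Organization of this Paper.}

Section~\ref{sec-describing} fixes the terminology. Section~\ref{sec-cc} treats
packing and covering conditions separately, combines them into the elimination
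theorem, and proves the lower bounds. Section~\ref{sec-applications} contains the
applications.

\section{Describing Parameterized Problems}\label{sec-describing}

\paragraph*{Logical Terminology.}

We work in the framework of~\cite{BT19}. A signature~$\tau$ is finite and
\emph{arithmetic}: besides arbitrary relation and constant symbols it contains $<$,
$\op{add}$, $\op{mult}$, the constant~$0$, and the function symbol $\op{succ}$.
Structures have a universe $[n]=\{0,\dots,n-1\}$ on which these symbols have their
usual meaning, with $\op{succ}(n-1)=n-1$. We write $\underline i$ for the term
$\op{succ}^i(0)$ and $r$ for the largest arity of a relation symbol in~$\tau$. No
literal contains more than $r$ variables. The truth values $\top$ and $\bot$ count
as literals.

By $\qr(\phi)$ we denote the quantifier rank of~$\phi$ and by $\bound(\phi)$ its
set of bound variables. The formulas from which we eliminate quantifiers are always
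in negation normal form. The \emph{dual} of $\phi$ is the negation normal form of
$\neg\phi$. Auxiliary formulas may contain free \emph{set variables}, which are
used like unary relation symbols. A \emph{unary literal} is $Px$ or $\neg Px$,
where $x$ is a variable and $P$ is a unary relation symbol or a set variable.

The next lemma lets us ignore small structures and the names of variables. Its
first half is in~\cite{CFH17,BT19} and its second half is folklore.

\begin{lemma}\label{lem-cleanup}
Let the $\tau$-formulas $\phi$ and $\psi$ be equivalent on structures with more
than $N\ge1$ elements. Suppose that $\psi$ binds no free variable of~$\phi$ and
that, apart from these variables, each subformula of~$\psi$ has at most $w$ free
variables. Then one can compute a formula $\phi'$ that is equivalent to~$\phi$ on
all structures and has $\qr(\phi')\le\qr(\psi)$ and $|\bound(\phi')|\le w+1$.
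\end{lemma}

\begin{proof}
Go down the syntax tree of~$\psi$ and give each quantified variable one of $w+1$
fixed new names, avoiding the names of the other variables that are free in its
scope. Let $\psi'$ be the result. A structure with at most $N$ elements, together
with an assignment, is characterized by a quantifier-free formula over the terms
$\underline 0,\dots,\underline N$. Let $\eta$ be the disjunction of these formulas
over all such models of~$\phi$ and put
$\phi'=(\underline{N-1}\ne\underline N\land\psi')\lor\eta$.
\end{proof}

\paragraph*{Parameterized Circuits.}

A computable family $(\phi_k)_{k\in\mathbb N}$ of sentences \emph{describes} the
parameterized problem $\{(\mathcal A,k)\mid\mathcal A\models\phi_k\}$. The class
$\ACz$ consists of the problems with uniform circuits of unbounded fan-in, size
$f(k)n^{O(1)}$, and constant depth. For $\ACup$ the depth may be any computable
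function of~$k$. Both classes are contained in $\mathrm{FPT}$.

\begin{fact}[{\cite{CFH17} and \cite[Theorem 2.3]{BT19}}]\label{fact-classes}
A problem lies in $\ACz$ if, and only if, it is described by a family of bounded
quantifier rank. It lies in $\ACup$ if, and only if, it is described by a family
with a bounded number of variables.
\end{fact}

\paragraph*{Hash Functions.}

We index the usual hash functions by a single element of the universe.

\begin{lemma}\label{lem-hash}
There are functions $h^m_p\colon[n]\to[m]$, for $p\in[n]$ and $1\le m<n$, with the
following properties.
\begin{enumerate}
\item One fixed $\FO$-formula with free variables $p,m,x,y$ expresses $h^m_p(x)=y$.
\item Given $t\ge1$, one can compute an $N\ge t^2$ such that for all $n>N$ and all
$W\subseteq[n]$ with $|W|\le t$ some $h^{t^2}_p$ is injective on~$W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[page 347]{FG06}, there is an $n_0$ such that for $n\ge n_0$ and every
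$t$-element set $W\subseteq[n]$ there are a prime $p_1<t^2\log_2n$ and a number
$p_2<p_1$ for which $x\mapsto(p_2x\bmod p_1)\bmod t^2$ is injective on~$W$. Smaller
sets can be padded. If $p=p_1^2+p_2$ with $0\le p_2<p_1$, which determines $p_1$
and~$p_2$, let $h^m_p(x)=\bigl(p_2\,(x\bmod p_1)\bmod p_1\bigr)\bmod m$. For all
other~$p$ let $h^m_p(x)=0$. All intermediate values are below~$n$, which gives
item~1. Item~2 holds as soon as $2(t^2\log_2n)^2<n$.
\end{proof}

\section{Syntactic Properties Allowing Color Coding in Universal Scopes}\label{sec-cc}

Some quantifiers of a formula will carry a dot, which does not affect the
semantics. Each dotted quantifier binds its own \emph{dotted variable}, and no other
quantifier binds this variable. All other quantifiers and variables are
\emph{strong}. A formula is \emph{plain} if it has no free dotted variable.

\subsection{Formulas With Packing Variables}

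We begin with dotted variables about which we need to know little more than their
colors.

\begin{definition}\label{def-pack}
An occurrence of a variable is \emph{essential} unless it lies in a unary literal or
in an inequality $x\ne y$ between two variables. A \emph{packing formula} is built
from literals and from plain formulas, called its \emph{side formulas}, by means of
$\land$, $\lor$, $\exists y$, $\exists\dot x$, and $\forall\dot x$. The tree of these
steps is its \emph{skeleton}. The steps must obey two rules:
\begin{enumerate}
\item[(P1)] In $\alpha\land\beta$, no dotted variable has essential free
occurrences in both $\alpha$ and~$\beta$.
\item[(P2)] In $\forall\dot x\,\alpha$, no dotted variable (including $\dot x$) has
an essential free occurrence in~$\alpha$.
\end{enumerate}
\end{definition}

Let $\pi$ be a plain packing formula. Let $U$ be the set of unary relation symbols
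and set variables in the literals of its skeleton. The \emph{type} of an element~$a$
is the set of all $P\in U$ that hold of~$a$. Given a function $h\colon[n]\to[m]$,
the \emph{color} $\col(a)$ is the pair consisting of $h(a)$ and the type of~$a$.

We let the dotted quantifiers range over colors instead of elements. For a
node~$\psi$ of the skeleton and a map~$g$ from its free dotted variables to colors,
we define a formula $\psi^g$ that may contain \emph{color tests} $\col(y)=c$. Side
formulas and plain literals stay as they are, and the translation commutes with
$\land$, $\lor$, and~$\exists y$. With $c$ ranging over all colors, put
\begin{align*}
(\exists\dot x\,\psi)^g&=\textstyle\bigvee_c\bigl((\exists z\,\col(z)=c)\land\psi^{g[\dot x\mapsto c]}\bigr),\\
(\forall\dot x\,\psi)^g&=\textstyle\bigwedge_c\bigl((\neg\exists z\,\col(z)=c)\lor\psi^{g[\dot x\mapsto c]}\bigr).
\end{align*}
The remaining literals are translated as follows.
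\begin{itemize}
\item $\dot x\ne\dot y$ becomes $\top$ if $g(\dot x)\ne g(\dot y)$, and $\bot$
otherwise.
\item $\dot x\ne y$ and $y\ne\dot x$ become $\col(y)\ne g(\dot x)$ when $y$ is strong.
\item A unary literal on $\dot x$ becomes the truth value prescribed by the type in
$g(\dot x)$.
\item Any other literal $\lambda$, with dotted variables $\dot x_1,\dots,\dot x_j$,
becomes
$\exists\dot x_1\cdots\exists\dot x_j\bigl(\lambda\land\bigwedge_i\col(\dot x_i)=g(\dot x_i)\bigr)$.
\end{itemize}
Let $\pi^*$ be the translation of~$\pi$ under the empty map. For example, the
packing formula
$\forall\dot b\,\exists\dot x\exists\dot y(E\dot x\dot y\land\dot x\ne\dot b\land\dot y\ne\dot b)$
says that no single vertex covers all edges. Its translation says that every
nonempty color class is avoided by some edge.

\begin{lemma}\label{lem-pack}
For each plain packing formula~$\pi$ one can compute a number $t(\pi)\ge1$ such that
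the following holds in every structure, for all values of the free variables and
set variables.
\begin{enumerate}
\item If $\pi^*$ holds for some $m$ and $h$, then $\pi$ holds.
\item If $\pi$ holds, there is a set $W$ with $|W|\le t(\pi)$ such that $\pi^*$
holds for every $m$ and every $h\colon[n]\to[m]$ that is injective on~$W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove item~1, then construct~$W$, and finally apply the coloring to it.

\subparagraph*{Recovering Elements From Colors.}

Say that a partial assignment to dotted variables \emph{respects}~$g$ if it gives
each $\dot x$ in its domain a value of color $g(\dot x)$. Item~1 is the case
$\psi=\pi$ of the following claim.

\begin{claim*}
Suppose $\psi^g$ holds for some values of the strong variables. Then there is a
partial assignment~$\mu$ respecting~$g$, defined only on dotted variables with an
essential free occurrence in~$\psi$, such that $\psi$ holds under every extension
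of~$\mu$ to its free dotted variables that respects~$g$.
\end{claim*}

We use induction on the skeleton. For side formulas, plain literals, inequalities
between variables, and unary literals, the empty~$\mu$ works, because elements of
different colors differ and colors determine types. For any other literal, $\mu$
consists of the witnesses of the new existential quantifiers. For a disjunction we
take the $\mu$ of a true disjunct, and for $\exists y$ the $\mu$ obtained for a
witness. For a conjunction, the two partial assignments have disjoint domains
by~(P1), and we take their union.

For $\exists\dot x\,\psi$, choose a color~$c$ whose disjunct is true and let $\mu_0$
be the assignment obtained for $\psi^{g[\dot x\mapsto c]}$. As the witness for
$\dot x$ use $\mu_0(\dot x)$ if it is defined, and any element of the nonempty color
class~$c$ otherwise. Let $\mu$ be $\mu_0$ without~$\dot x$.

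For $\forall\dot x\,\psi$, take the empty~$\mu$. For every element~$a$ the formula
$\psi^{g[\dot x\mapsto\col(a)]}$ holds, and by~(P2) the partial assignment obtained
for it is empty. So $\psi$ holds for $\dot x=a$ and all values of the other dotted
variables that respect~$g$. This proves the claim.

\subparagraph*{Finding Small Witnesses.}

Let $\psi|W$ be $\psi$ with all existential quantifiers of the skeleton, dotted or
not, restricted to~$W$. If $\psi|W$ holds, it also holds for all supersets of~$W$.
We need one further observation.
\begin{itemize}
\item[$(*)$] Let $\rho\colon[n]\to[n]$ preserve types and fix $W$ pointwise. Let the
assignment~$\nu$ map all free variables of~$\psi$ into~$W$, except possibly those
that a $\forall\dot x$ of the skeleton of~$\pi$ binds. If $\psi|W$ holds under
$\rho\circ\nu$, then it holds under~$\nu$.
\end{itemize}
This is again an induction. By~(P2), the exceptional variables occur only in unary
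literals, whose truth $\rho$ preserves, and in inequalities, where
$\rho(a)\ne\rho(b)$ implies $a\ne b$. On all other leaves $\nu$ and $\rho\circ\nu$
agree. Conjunctions and disjunctions are immediate. Existential witnesses lie in~$W$
and can be kept. For $\forall\dot x$ and a value~$a$, we use the hypothesis for the
value $\rho(a)$.

Call $W$ a \emph{witness} for $(\psi,\nu)$ if it contains the values of the free
variables of~$\psi$ and $\psi|W$ holds under~$\nu$. We show that, whenever $\psi$
holds under~$\nu$, there is a witness whose size is bounded by a number computable
from the formula. For a leaf, the values of the free variables suffice. For a
conjunction we unite the two witnesses. For a disjunction we take the witness of a
true disjunct and add the values of the free variables. For an existential
quantifier we take a witness for a suitable value and add this value.

Now let $\forall\dot x\,\psi$ hold under~$\nu$, and let $t$ be the bound for~$\psi$.
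For every element~$a$ fix a witness $W_a$ for $(\psi,\nu[\dot x\mapsto a])$ with
$a\in W_a$ and $|W_a|\le t+1$. Choose one element of each type that occurs in the
structure, let $W'$ be the union of the sets $W_a$ of the chosen elements, and put
$W=\bigcup_{a\in W'}W_a$. Then $W'\subseteq W$ and $|W|\le2^{|U|}(t+1)^2$. For
$a\in W'$, the formula $\psi|W$ holds under $\nu[\dot x\mapsto a]$ since
$W_a\subseteq W$. For $a\notin W'$, let $b$ be the chosen element of the same type,
and let $\rho$ map $a$ to~$b$ and fix all other elements. The set $W_b$ does not
contain~$a$, but it contains the values of all other free variables of~$\psi$. So
$(*)$ applies to $W_b$ and shows that $\psi|W_b$, and hence $\psi|W$, holds under
$\nu[\dot x\mapsto a]$. Thus $W$ is a witness.

\subparagraph*{Applying Color Coding.}

Let $t(\pi)$ be the resulting bound for~$\pi$, let $W$ be a witness for~$\pi$, and
let $h$ be injective on~$W$. Each color class contains at most one element of~$W$.
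For each nonempty class~$c$, let $\rep(c)$ be this element if there is one, and any
member of the class otherwise. Then $\rep(\col(a))=a$ for all $a\in W$.

We claim that $\psi^g$ holds whenever $\psi|W$ holds with the free strong variables
in~$W$ and with each free dotted variable $\dot x$ set to $\rep(g(\dot x))$. All
values involved are representatives, so different values have different colors.
This settles inequalities. Unary literals are settled by the types, and for the
other literals the representatives witness the new quantifiers. Side formulas and
the connectives are immediate. For $\exists y$ we keep the witness, which lies
in~$W$. For $\exists\dot x$ with witness $a\in W$ we choose the color $\col(a)$. For
$\forall\dot x$ and a nonempty class~$c$ we use the value $\rep(c)$. For $\psi=\pi$
we obtain item~2.
\end{proof}

\subsection{Formulas With Covering Predicates}

We now turn to conditions like $\op{cover}$, for which the color of an element is
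not enough.

\begin{definition}\label{def-cover}
A \emph{covering formula} is a plain formula~$\kappa$ whose set variables are among
$X_1,\dots,X_k$, where $k\ge1$, and occur only in literals of the form $X_iu$ or
$\neg X_iu$ for variables~$u$, subject to two rules:
\begin{enumerate}
\item[(C1)] No $X_i$ is negated.
\item[(C2)] No $X_i$ lies in the scope of an existential quantifier, dotted or not.
\end{enumerate}
We write $\kappa[x_1,\dots,x_k]$, or $\kappa[\bar x]$, for the result of replacing
each $X_iu$ by $u=x_i$.
\end{definition}

Fix a covering formula~$\kappa$ in which set variables occur $\ell$ times, a
structure, and values for the free variables of~$\kappa$. Fix also a family
$\mathcal H$ of functions $[n]\to[m]$ such that each set of at most $k+\ell$ elements
is mapped injectively by one of them. For $I\subseteq\{1,\dots,k\}$, let
$\kappa(S_i:i\in I)$ be the statement that $\kappa$ holds when $X_i$ is interpreted
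as $S_i$ for $i\in I$ and as the empty set for $i\notin I$.

Given $h\in\mathcal H$, a set~$I$, and a tuple $\bar c\in[m]^I$, put
$C_i=h^{-1}(c_i)$. For $i\in I$, the set of \emph{critical} elements is
\[
D_i=\bigl\{z\in[n]\bigm|\kappa(C_j:j\in I)\text{ is false when $C_i$ is replaced by }
C_i\setminus\{z\}\bigr\}.
\]
We call $(h,I,\bar c)$ \emph{certified} if $\kappa(h'^{-1}(c'_i):i\in I)$ holds for
all $h'\in\mathcal H$ and all $\bar c'\in[m]^I$ such that $h'^{-1}(c'_i)$ meets $D_i$
for every $i\in I$.

For intuition, consider a vertex~$a_i$ of a minimal vertex cover. It has an edge
that no other vertex of the cover touches. If $h$ keeps the other end of this edge
out of all~$C_j$, then removing $a_i$ from $C_i$ uncovers the edge, whereas removing
any other element leaves the cover intact.

\begin{lemma}\label{lem-cover}
In this setting the following holds.
\begin{enumerate}
\item If $(h,I,\bar c)$ is certified, then $\kappa[a_1,\dots,a_k]$ holds for all
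tuples with $a_i\in D_i$ for $i\in I$.
\item If $\kappa[a_1,\dots,a_k]$ holds, there are a set~$I$ and a set~$W$ with
$|W|\le k(\ell+1)$ such that, for every $h\in\mathcal H$ that is injective on~$W$ and
for $c_i=h(a_i)$, we have $D_i=\{a_i\}$ for all $i\in I$ and $(h,I,\bar c)$ is
certified.
\end{enumerate}
\end{lemma}

\begin{proof}
By~(C1), $\kappa$ is monotone in the~$X_i$. Moreover, its failure has a small reason:
\begin{itemize}
\item[$(**)$] If $\kappa$ is false for $S_1,\dots,S_k$, there is a set~$Z$ with
$|Z|\le\ell$ such that $\kappa$ is false for all $S'_1,\dots,S'_k$ with
$S'_i\cap Z\subseteq S_i$ for every~$i$.
\end{itemize}
This follows by induction on subformulas, for arbitrary assignments. For a
subformula without set variables take $Z=\emptyset$; by~(C2) this includes all
subformulas that start with an existential quantifier. For $X_iu$ take the value
of~$u$. For a conjunction take the set of a false conjunct, for a disjunction the
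union of the two sets, and for a universal quantifier the set of one counterexample.

For item~1, it suffices by monotonicity to show $\kappa(\{a_i\}:i\in I)$. Suppose
this is false and take $Z$ from~$(**)$. Let $h'\in\mathcal H$ be injective on
$Z\cup\{a_1,\dots,a_k\}$ and put $c'_i=h'(a_i)$. Then $h'^{-1}(c'_i)$ meets $D_i$
in~$a_i$, and it meets $Z$ at most in~$a_i$. So $\kappa(h'^{-1}(c'_i):i\in I)$ is
false, and the triple is not certified.

For item~2, let $I$ be inclusion-minimal such that $\kappa(\{a_i\}:i\in I)$ holds.
For $i\in I$, let $Z_i$ be the set that $(**)$ provides for the false statement
$\kappa(\{a_j\}:j\in I\setminus\{i\})$. Put
$W=\{a_1,\dots,a_k\}\cup\bigcup_{i\in I}Z_i$ and let $h$ be injective on~$W$.
Removing an element $z\ne a_i$ from $C_i$ leaves $a_j\in C_j$ for all $j\in I$, so
$z\notin D_i$ by monotonicity. On the other hand, $C_j\cap Z_i\subseteq\{a_j\}$ for
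all $j\in I$, and $C_i\setminus\{a_i\}$ is disjoint from~$Z_i$. So $a_i\in D_i$
by~$(**)$. Finally, a set that meets $D_i=\{a_i\}$ contains~$a_i$, so the triple is
certified by monotonicity.
\end{proof}

\subsection{Formulas With Weak Blocks}

The two kinds of conditions can be combined and nested.

\begin{definition}\label{def-adm}
The \emph{admissible} formulas form the smallest class of plain formulas with the
following properties.
\begin{enumerate}
\item It contains all plain literals and is closed under $\land$, $\lor$, strong
quantifiers of both kinds, and duals.
\item It contains every plain packing formula whose side formulas are admissible.
\item It contains
$\exists\dot x_1\cdots\exists\dot x_k\bigl(\pi\land\kappa[\dot x_1,\dots,\dot x_k]\bigr)$
whenever $\kappa$ is an admissible covering formula and $\pi$ is a packing formula
whose side formulas are admissible and whose free dotted variables are among
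$\dot x_1,\dots,\dot x_k$.
\end{enumerate}
Formulas obtained by rule~2 or rule~3 are called \emph{blocks}.
\end{definition}

An admissible formula is always given together with a derivation by these rules.
Its \emph{strong quantifier rank} is its quantifier rank when dotted quantifiers
are not counted. Its \emph{cover depth} is the maximum of the cover depths of the
admissible formulas from which it is built, except that in rule~3 the cover depth
of~$\kappa$ is first increased by~$1$; literals have cover depth~$0$.

For example, $\gamma_k$ with dots on all~$x_i$ is a block by rule~3, with
$\kappa=\forall y\forall z\bigl(\neg Eyz\lor\bigvee_i(X_iy\lor X_iz)\bigr)$. In
$\delta_k$ the same attempt violates~(C2). Note that $\kappa$ may contain blocks of
its own. Inside them the literals $X_i\dot u$ are unary and hence not essential, so
an inner dotted variable may be compared with all outer ones.

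\begin{theorem}\label{thm-main}
Let $\tau$ be an arithmetic signature of arity~$r$. Let $\phi$ be an admissible
$\tau$-formula with strong quantifier rank~$s$, with $v$ bound strong variables, and
with cover depth~$d$. Then one can compute a $\tau$-formula $\phi'$ such that
\begin{enumerate}
\item $\phi'$ and $\phi$ are equivalent on all finite structures,
\item $\qr(\phi')\le(d+1)\bigl(2s+r+O(1)\bigr)$, and
\item $|\bound(\phi')|\le2v+r+O(1)$, and $|\bound(\phi')|\le v+r+O(1)$ if $d=0$.
\end{enumerate}
The constants are absolute.
\end{theorem}

The idea is to spend one quantifier per block on the index of a hash function.
Lemma~\ref{lem-cover} turns the covering condition into unary conditions
$D_i\dot x_i$. Since unary literals are not essential, Lemma~\ref{lem-pack} can then
remove the dotted quantifiers, and the same hash function serves both lemmas. To
obtain the factor~$2$, we arrange that there is a strong quantifier between the hash
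quantifier of a block and each side formula in its scope.

\begin{proof}
We rename bound variables so that every quantifier has its own variable, different
from the free variables of~$\phi$. The latter are never counted below. Every
subformula still has at most $v$ free strong variables. All auxiliary variables are
fresh, so no substitution will capture a variable.

By induction on the derivation, we construct for each admissible formula~$\psi$
occurring in it a formula $T(\psi)$ and a number $N(\psi)$. The formula $T(\psi)$ has
no free variables or set variables other than those of~$\psi$. It is equivalent
to~$\psi$ on structures with more than $N(\psi)$ elements, for all values of these
variables. The map $T$ leaves literals unchanged, commutes with $\land$, $\lor$, and
strong quantifiers, and sends the dual of~$\psi$ to $\neg T(\psi)$. It remains to
treat blocks.

\subparagraph*{Translating a Block.}

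Let $\chi=\exists\dot x_1\cdots\exists\dot x_k(\pi\land\kappa[\dot x_1,\dots,\dot x_k])$,
and let set variables occur $\ell$ times in~$\kappa$. A block obtained by rule~2 is
treated as the case $k=0$, with everything that refers to~$\kappa$ left out. For
$I\subseteq\{1,\dots,k\}$ and new set variables~$D_i$,
\[
\pi_I=\textstyle\exists\dot x_1\cdots\exists\dot x_k\bigl(\pi\land\bigwedge_{i\in I}D_i\dot x_i\bigr)
\]
is a plain packing formula. Put $t=k(\ell+1)+\max_It(\pi_I)$ and $m=t^2$, and write
$h_p$ for $h^m_p$. Let $N(\chi)$ be the maximum of the number from
Lemma~\ref{lem-hash} for~$t$ and of the numbers for $\kappa$ and the side formulas.
For $j<m$, the statement $h_p(u)=j$ is expressed by the fixed formula of that lemma,
with the terms $\underline m$ and $\underline j$ inserted.

Fix $I$ and $\bar c\in[m]^I$. In the following copies of $T(\kappa)$, each atom
$X_ju$ with $j\notin I$ is replaced by~$\bot$. Let $\op{holds}_{\bar c}(p)$ be
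$T(\kappa)$ with $X_ju$ replaced by $h_p(u)=c_j$ for $j\in I$. For $i\in I$, let
$\op{crit}_{i,\bar c}(p,y)$ be $\neg T(\kappa)$ with the same replacements, except
that $X_iu$ is replaced by $h_p(u)=c_i\land u\ne y$. This formula defines the set of
critical elements. That $(h_p,I,\bar c)$ is certified with respect to
$\mathcal H=\{h_{p'}\mid p'\in[n]\}$ is expressed by
\[
\op{cert}_{I,\bar c}(p)=\forall p'\bigwedge_{\bar c'\in[m]^I}\Bigl(
\op{holds}_{\bar c'}(p')\lor\bigvee_{i\in I}\neg\exists z
\bigl(\op{crit}_{i,\bar c}(p,z)\land h_{p'}(z)=c'_i\bigr)\Bigr).
\]
Next, we obtain $\op{pack}_{I,\bar c}(p)$ from $\pi_I^*$ in three steps. Replace each
side formula~$\sigma$ by $T(\sigma)$. Write each color test on a variable~$y$ as the
conjunction of a statement $h_p(y)=j$ and of unary literals that fix the type of~$y$.
Then replace each atom $D_iy$ by $\op{crit}_{i,\bar c}(p,y)$. Let
\[
\Phi=\exists p\bigvee_I\ \bigvee_{\bar c\in[m]^I}
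\bigl(\op{cert}_{I,\bar c}(p)\land\op{pack}_{I,\bar c}(p)\bigr).
\]

Finally, let $\sigma_1,\dots,\sigma_e$ be the occurrences of side formulas that lie
below no strong quantifier of the skeleton of~$\pi$. Their free variables are free
in~$\chi$, so their truth values do not depend on any quantifier of~$\Phi$. For
$J\subseteq\{1,\dots,e\}$, let $\Phi_J$ be $\Phi$ with all copies of $T(\sigma_j)$
replaced by $\top$ if $j\in J$ and by $\bot$ otherwise. We define
\[
T(\chi)=\textstyle\bigvee_J\bigl(\bigwedge_{j\in J}T(\sigma_j)\land
\bigwedge_{j\notin J}\neg T(\sigma_j)\land\Phi_J\bigr),
\]
which is equivalent to~$\Phi$.

\subparagraph*{Correctness.}

Let $n>N(\chi)$. If $k\ge1$, then $t\ge k+\ell$, so Lemma~\ref{lem-cover} applies
to~$\mathcal H$.

Suppose $\Phi$ holds because of $p$, $I$, and~$\bar c$. By item~1 of
Lemma~\ref{lem-pack}, $\pi_I$ holds when the $D_i$ are interpreted as the sets of
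critical elements. So $\pi$ holds for a tuple~$\bar a$ with $a_i\in D_i$ for
$i\in I$. By item~1 of Lemma~\ref{lem-cover}, $\kappa[\bar a]$ holds as well, and
hence so does~$\chi$.

Conversely, let $\bar a$ satisfy both $\pi$ and $\kappa[\bar a]$. Item~2 of
Lemma~\ref{lem-cover} provides a set~$I$ and a set~$W_1$. The formula $\pi_I$ holds
when each $D_i$ is interpreted as $\{a_i\}$, and for this interpretation item~2 of
Lemma~\ref{lem-pack} provides a set~$W_2$. Neither $W_1$ nor $W_2$ depends on a hash
function, and $|W_1\cup W_2|\le t$. Choose $p$ such that $h_p$ is injective on
$W_1\cup W_2$ and put $c_i=h_p(a_i)$. By the choice of~$W_1$, the formula
$\op{cert}_{I,\bar c}(p)$ holds and $\op{crit}_{i,\bar c}(p,y)$ defines $\{a_i\}$. By
the choice of~$W_2$, the formula $\op{pack}_{I,\bar c}(p)$ holds. So $\Phi$ holds.

\subparagraph*{Bounding the Quantifier Rank.}

Let $K$ be the rank of the formula from Lemma~\ref{lem-hash}. We show by induction
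that $\qr(T(\psi))\le(d+1)R$ with $R=2s+r+K+3$, where $s$ and $d$ now refer
to~$\psi$. Rule~1 clearly preserves this bound, so consider a block~$\chi$.

Let $q=\qr(T(\kappa))$, with $q=0$ if there is no~$\kappa$. Since $\kappa$ has cover
depth at most $d-1$ and strong rank at most~$s$, we have $q\le dR$. Each color test
and each of the formulas $\op{holds}$ and $\op{crit}$ has rank at most $q+K$. Every
branch of the syntax tree of $T(\chi)$ is of one of four kinds.
\begin{itemize}
\item It enters one of the $T(\sigma_j)$ without passing a quantifier. Then it has
at most $(d+1)R$ quantifiers by induction.
\item It passes $\exists p$ and $j\ge1$ strong quantifiers of the skeleton and enters
some $T(\sigma)$. As $\sigma$ has strong rank at most $s-j$, the branch has at most
$1+j+(d+1)(R-2j)\le(d+1)R$ quantifiers.
\item It passes $\exists p$, at most $s$ strong quantifiers of the skeleton, and at
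most $r$ further quantifiers, and it ends in a literal or a color test. Then it has
at most $1+s+r+q+K\le(d+1)R$ quantifiers.
\item It passes $\exists p$ and enters $\op{cert}$. Then it has at most
$3+q+K\le(d+1)R$ quantifiers.
\end{itemize}

\subparagraph*{Bounding the Number of Variables.}

Let $w=0$ if $\phi$ has cover depth~$0$, and let $w=v$ otherwise. Put $B=v+w+r+K'$,
where $K'$ exceeds the number of variables in the formula from Lemma~\ref{lem-hash}
by~$3$. We show by induction that every subformula of $T(\psi)$ has at most $B+2$
free variables, and at most $B$ if it contains a set variable. The subformulas
created by rule~1 have at most $v$ free variables. For a block there are three kinds
of subformulas.

The subformulas of the translated side formulas obey the bounds by induction.

The subformulas of the copies of $T(\kappa)$ contain no set variable, because all set
variables of~$\kappa$ have been replaced. The replacement adds at most two free
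variables, namely $p$ or $p'$ and the second argument of $\op{crit}$. It adds them
only to subformulas that contained a set variable, and these had at most $B$ free
variables. The inserted formulas themselves have at most $K'$ variables.

Every other subformula either is part of a statement about a hash value or takes its
free variables from four sources: the free strong variables of one subformula
of~$\chi$, the at most $w$ free variables of~$\kappa$, the variables of one literal,
and $p,p',z$. These are at most $B$ in total.

Lemma~\ref{lem-cleanup}, applied to $\phi$ and $T(\phi)$, now yields~$\phi'$. All
steps of the construction are effective.
\end{proof}

If $d=0$ and at most $b$ blocks are nested, the same count gives the rank
$s+b+r+O(1)$, as each block adds one quantifier to a branch. Together with
Fact~\ref{fact-classes}, the theorem yields the following.

\begin{corollary}\label{cor-classes}
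Let a problem be described by a computable family of admissible sentences. If their
strong quantifier rank and their cover depth are bounded, the problem lies in $\ACz$.
If their number of strong variables is bounded, it lies in $\ACup$, whatever the
cover depth.
\end{corollary}

Let us verify that Theorem~\ref{thm-main} contains Theorems 3.5 and~3.6
of~\cite{BT19}. There, the quantifier of $\exists x\,\psi$ is \emph{weak} if $x$ is
not free in any subformula of~$\psi$ that starts with a universal quantifier, and if
no conjunction in~$\psi$ contains $x$ on both sides in literals other than
inequalities between variables. Weak universal quantifiers are defined dually.

\begin{corollary}\label{cor-old}
Let $\phi$ be in negation normal form, and let its quantifiers that are not weak in
this sense have rank~$s$ and bind $v$ variables. Then $\phi$ is equivalent to a
formula of rank at most $2s+r+O(1)$ with at most $v+r+O(1)$ bound variables.
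\end{corollary}

\begin{proof}
Give each weak quantifier a dot and a variable of its own. We show by induction on
the size that every plain subformula~$\psi$ of~$\phi$ or of its dual is admissible
with cover depth~$0$. Unless $\psi$ starts with a dotted quantifier, rule~1 applies.
Otherwise we may assume by duality that it starts with $\exists\dot x$.

Descend from the root of~$\psi$ and stop at literals and at plain proper subformulas,
which are admissible by induction. We pass no universal quantifier. Indeed, the first
one on a branch would start a subformula with a free dotted variable, and this
variable would be bound by an existential quantifier, contrary to its weakness. So we
obtain a skeleton for which (P2) is void, and (P1) follows from the second condition
on weak quantifiers. Hence rule~2 applies.
\end{proof}

\subsection{Limits of Quantifier Elimination}

A sentence with $w$ variables yields constant-depth circuits with $O(n^w)$ wires: use
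one gate for each subformula and each assignment to its free variables. A sentence of
rank~$q$ can be written with $q$ variables. If the Boolean combinations between its
quantifiers are put in disjunctive normal form, the circuits have depth at most a
fixed multiple of $q+1$. The following bounds for nonuniform circuits therefore limit
every elimination theorem.

\begin{fact}\label{fact-lower}\leavevmode
\begin{enumerate}
\item For fixed~$k$, constant-depth circuits that detect a $k$-clique in an
$n$-vertex graph have size $\omega(n^{k/4})$~{\normalfont\cite{Ros08}}.
\item There are numbers $\varepsilon_r$ tending to~$0$ such that, for fixed $k>r>2$,
constant-depth circuits that detect a $k$-clique in an $r$-uniform hypergraph on $n$
vertices have $\Omega(n^{(1-\varepsilon_r)k})$
wires~{\normalfont(\cite{Ama10}, see also~\cite{Chu26})}.
\item For all $a$ and $b$ there is a $k$ such that circuits of depth~$a$ and size
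$O(n^b)$ cannot decide whether the product of $k$ given permutation matrices of
order~$n$ has a $1$ in position
$(1,1)$~{\normalfont(\cite{BIP98}, see also~\cite{Ros24})}.
\end{enumerate}
\end{fact}

\begin{theorem}\label{thm-limits}\leavevmode
\begin{enumerate}
\item For every $\varepsilon>0$ there is a signature over which, for all large~$v$,
some admissible sentence with $v$ strong variables and cover depth~$1$ is not
equivalent to any sentence with fewer than $(2-\varepsilon)v$ variables.
\item Over a fixed signature, there are admissible sentences without strong
quantifiers that are not equivalent to sentences of bounded rank.
\item For each $r\ge3$ there is an admissible sentence with $s=v=d=0$, over a
signature of arity~$r$, all of whose equivalents have rank at least~$r$ and at least
$r$ variables.
\item If any one of (P1), (P2), (C1), and (C2) is dropped, there are sentences with
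$s\le2$, $v\le2$, and $d\le1$, over a fixed signature, that are not equivalent to
sentences with a bounded number of variables.
\end{enumerate}
\end{theorem}

\begin{proof}
For item~1, choose $r\ge3$ with $2\varepsilon_r\le\varepsilon$, and represent an
$r$-uniform hypergraph by the relation~$R$ of all orderings of its hyperedges. Let
$e$ range over the $r$-element subsets of $\{1,\dots,2v\}$. For $i\in e$, let
$t_{e,i}$ be a new dotted variable $\dot x_{e,i}$ if $i\le v$, and let it be $y_{i-v}$
otherwise. The sentence
\[
\exists y_1\cdots\exists y_v\,(\exists\dot x_{e,i})_{e,\,i\in e,\,i\le v}\Bigl(
\bigl(\exists y_1\cdots\exists y_v\textstyle\bigwedge_eR(t_{e,i})_{i\in e}\bigr)\land
\bigwedge_{e,\,i\in e,\,i\le v}y_i=\dot x_{e,i}\Bigr)
\]
is admissible, with the covering formula $\bigwedge X_{e,i}\,y_i$. The dotted
variables store the first values of the~$y_i$ while these variables are bound a
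second time. So the sentence says that there is a clique on $2v$ vertices, and item~2
of Fact~\ref{fact-lower} applies.

For item~2, encode $k$ permutations as a directed graph with layers $0,\dots,k$. Let
the unary relations $S$ and $F$ mark the first vertex of layer~$0$ and of layer~$k$,
respectively. Define
\[
\kappa_0=\forall\dot u\,(\neg S\dot u\lor X\dot u),\qquad
\kappa_{j+1}=\forall\dot u\forall\dot w\,
\bigl(\neg E\dot u\dot w\lor X\dot w\lor\neg\kappa_j[\dot u]\bigr),
\]
with new dotted variables at each level and with $\neg\kappa_j[\dot u]$ in negation
normal form. Each $\kappa_j$ is a covering formula and the dual of a block. By
induction on $j\le k$, the formula $\kappa_j[x]$ holds exactly for the vertex~$x$ that
is reached from~$S$ in $j$ steps. So $\exists\dot x(F\dot x\land\kappa_k[\dot x])$
decides the problem in item~3 of Fact~\ref{fact-lower}, on structures of size
$(k+1)n$.

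For item~3, take $\exists\dot x_1\cdots\exists\dot x_r\,R\dot x_1\cdots\dot x_r$. Its
truth depends on each of the $n^r$ bits of~$R$, which $O(n^{r-1})$ wires cannot all
read.

For item~4, it suffices by item~1 of Fact~\ref{fact-lower} to describe $k$-cliques in
graphs without loops. Use a variable $\dot x_{ij}$ for all $i\ne j$ in
$\{1,\dots,k\}$, and put
$\alpha=\bigwedge_i\exists y\bigwedge_{j\ne i}y=\dot x_{ij}$ and
$\beta=\bigwedge_{i<j}E\dot x_{ij}\dot x_{ji}$. The existential closure of
$\alpha\land\beta$ describes $k$-cliques and violates only~(P1). The existential
closure of
\[
\dot u\ne\dot w\land\forall\dot b\,
\bigl((\dot b\ne\dot u\land\alpha)\lor(\dot b\ne\dot w\land\beta)\bigr)
\]
says the same, as the values $\dot b=\dot u$ and $\dot b=\dot w$ show, and it violates
only~(P2). Finally, $\exists\dot x_1\cdots\exists\dot x_k\,\kappa[\dot x_1,\dots,\dot x_k]$
describes $k$-cliques both for
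$\kappa=\bigwedge_{i<j}\forall y\forall z(\neg X_iy\lor\neg X_jz\lor Eyz)$, which
violates only~(C1), and for
$\kappa=\bigwedge_{i<j}\exists y\exists z(X_iy\land X_jz\land Eyz)$, which violates
only~(C2).
\end{proof}

\section{Syntactic Proofs and Natural Problems}\label{sec-applications}

Each proof in this section consists of a formula and an appeal to
Corollary~\ref{cor-classes}. When the packing part of a block is~$\top$, we omit it.

\subsection{Bounded Strong-Rank Description of Hitting Embeddings}

A \emph{copy} of a graph~$H$ in a graph~$G$ is the image of an injective map
$V(H)\to V(G)$ that sends edges to edges. Let $V(H)=\{1,\dots,k\}$. We recall
from~\cite{BT19} a formula $\op{emb}_H(\dot x_1,\dots,\dot x_k)$ which says that
$i\mapsto\dot x_i$ is such a map.

Fix a rooted tree decomposition of~$H$. The formula for a node existentially binds a
strong variable $y_i$ for each vertex~$i$ that is in its bag but not in the parent's
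bag. It requires $y_i=\dot x_i$ for these vertices, $Ey_iy_j$ for all edges inside the
bag, and the formulas of the children. Let $\op{emb}_H$ be the conjunction of the
formula for the root and all inequalities $\dot x_i\ne\dot x_j$ with $i\ne j$. Each
$\dot x_i$ has one essential occurrence, so this is a packing formula. If $H$ has tree
width~$c$, then $c+1$ strong variables suffice, as names can be reused when a vertex
leaves the bags. If $H$ has tree depth~$c$, the decomposition whose bags are the root
paths of an optimal elimination forest gives strong rank~$c$.

\begin{theorem}\label{thm-hitemb}
Consider the problem of deciding, for a graph~$G$ and parameter graphs $H$ and~$F$,
whether some copy of~$H$ in~$G$ meets every copy of~$F$ in~$G$. For each~$c$, it lies
in $\ACz$ when $H$ and $F$ have tree depth at most~$c$, and in $\ACup$ when they have
tree width at most~$c$.
\end{theorem}

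\begin{proof}
Let $H$ have $k$ vertices and let $F$ have $l$ vertices. Let $\kappa$ be the dual of
the packing formula
\[
\textstyle\exists\dot u_1\cdots\exists\dot u_l\bigl(\op{emb}_F(\dot u_1,\dots,\dot u_l)
\land\bigwedge_{i,j}\neg X_i\dot u_j\bigr).
\]
In $\kappa$, the $X_i$ occur positively and only below universal quantifiers, so
$\kappa$ is an admissible covering formula. The problem is described by
$\exists\dot x_1\cdots\exists\dot x_k\bigl(\op{emb}_H(\dot x_1,\dots,\dot x_k)\land
\kappa[\dot x_1,\dots,\dot x_k]\bigr)$. This sentence has cover depth~$1$, and it has
strong rank at most~$c$ or at most $c+1$ strong variables, respectively.
\end{proof}

If $H$ has no edges, this is the problem of destroying all copies of~$F$ by deleting
$k$ vertices. If $H$ is a matching and $F$ is an edge, it is the problem described
by~$\gamma_k$. With tree width~$1$ one can ask, for instance, for a path on $k$
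vertices that meets all paths on $l$ vertices.

\subsection{Bounded Strong-Rank Description of Packing Games}

In the \emph{$(H,k,l)$-packing game} on a graph, two players take vertices for $k$
rounds. In each round Maker takes a copy of~$H$ none of whose vertices has been taken
before, and then Breaker takes at most $l$ vertices. Maker wins if she can move in
every round.

\begin{theorem}
For each~$c$, deciding whether Maker has a winning strategy, with parameter
$(H,k,l)$, lies in $\ACz$ for graphs~$H$ of tree depth at most~$c$, and in $\ACup$ for
graphs~$H$ of tree width at most~$c$.
\end{theorem}

\begin{proof}
Let $H$ have $e\ge1$ vertices. Put $\psi_{k+1}=\top$ and
\[
\psi_j=\textstyle\exists\dot x^j_1\cdots\exists\dot x^j_e\bigl(
\op{emb}_H(\dot x^j_1,\dots,\dot x^j_e)\land\bigwedge_{i,\dot z}\dot x^j_i\ne\dot z
\land\forall\dot b^j_1\cdots\forall\dot b^j_l\,\psi_{j+1}\bigr),
\]
where $\dot z$ ranges over the dotted variables of the rounds before~$j$. Then
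$\psi_1$ says that Maker wins. The free variables of $\psi_{j+1}$ occur in it only in
inequalities, so $\psi_1$ is a single packing formula. It has cover depth~$0$ and the
same strong rank and strong variables as $\op{emb}_H$.
\end{proof}

\subsection{Bounded Strong-Rank Description of Hitting Set and Fagin-Definable Problems}

Our last two examples give short proofs of earlier results. For a fixed formula, the
first one is due to Chen, Flum, and Huang~\cite{CFH17}.

\begin{theorem}
Fix a signature and a number~$q$. Consider sentences $\psi(Z)$ of rank at most~$q$
with a relation variable~$Z$ that is applied only to variables and occurs in the scope
of no negation and of no existential quantifier. Deciding whether some relation with
exactly $k$ tuples satisfies~$\psi$ lies in $\ACz$ with parameter $(k,\psi)$.
\end{theorem}

\begin{proof}
Let $Z$ have arity~$a$ and let $k\ge1$. Obtain $\kappa$ from the negation normal form
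of~$\psi$ by replacing each $Zu_1\cdots u_a$ by
$\bigvee_{i=1}^k\bigwedge_{j=1}^aX_{ij}u_j$. Use rule~3 with the variables
$\dot x_{ij}$ and with $\pi=\bigwedge_{i<i'}\bigvee_j\dot x_{ij}\ne\dot x_{i'j}$. The
block has strong rank at most~$q$ and cover depth~$1$.
\end{proof}

\begin{theorem}[\cite{BT18,BT19}]
Deciding whether all hyperedges of a hypergraph have at most $l$ vertices and can be
hit by at most $k$ vertices lies in $\ACz$ with parameter $(k,l)$.
\end{theorem}

\begin{proof}
Let $k,l\ge1$, let $\op{edge}e$ say that $e$ is a hyperedge, and let $\op{in}ye$ say
that the vertex~$y$ lies in the hyperedge~$e$. The admissible sentence
\[
\textstyle\forall e\bigl(\neg\op{edge}e\lor\bigl((\exists y\op{in}ye)\land
\exists\dot w_1\cdots\exists\dot w_l\,\forall y(\neg\op{in}ye\lor\bigvee_jy=\dot w_j)\bigr)\bigr)
\]
says that each hyperedge has between $1$ and $l$ vertices. If it holds, a set hits all
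hyperedges if, and only if, it meets every set $\{u_1,\dots,u_l\}$ that contains a
hyperedge. So we add the conjunct
\[
\textstyle\exists\dot x_1\cdots\exists\dot x_k\,\forall e\Bigl(\neg\op{edge}e\lor
\forall\dot u_1\cdots\forall\dot u_l\bigl(\bigvee_{i,j}\dot u_j=\dot x_i\lor
\exists y(\op{in}ye\land\bigwedge_jy\ne\dot u_j)\bigr)\Bigr).
\]
With $X_i\dot u_j$ in place of $\dot u_j=\dot x_i$, the part that starts with
$\forall\dot u_1$ is the dual of a block with packing part
$\bigwedge_{i,j}\neg X_i\dot u_j$ and covering formula
$\forall y(\neg\op{in}ye\lor\bigvee_jY_jy)$. The $X_i$ obey (C1) and~(C2). So the
sentence is admissible, with strong rank~$2$ and cover depth~$2$.
\end{proof}

\section{Conclusion}

We have shown that color coding eliminates quantifiers whose variables take part in
packing conditions, in covering conditions, or in both at once. The reason is that
packing conditions have small witnesses, covering conditions have small
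counterexamples, and one coloring that is injective on both lets the two conditions
refer to the same elements.

Two quantitative questions remain open. For cover depth~$0$ we pay one additional
quantifier per nested block, which leads to the rank $2s+r+O(1)$. This quantifier
needs to range over only polylogarithmically many values, but we do not know whether
the rank $s+r+O(1)$ can be reached. For larger cover depth, Theorem~\ref{thm-limits}
shows that the rank must grow with~$d$, but it leaves open whether the product of $d$
and~$s$ in Theorem~\ref{thm-main} can be replaced by their sum.

\end{document}
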